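# Analytic linearization of s-proper groupoids from Taylor's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernandes and Jiang proved that an s-proper real analytic groupoid is analytically linearizable around every invariant submanifold. We give a short proof that uses no differential equations. Embed the groupoid in Euclidean space, start from the map $(g,v)\mapsto g+v$ on the linear model, and average it repeatedly. The identity $(aw^{-1})(bw^{-1})^{-1}=ab^{-1}$ and Taylor's formula show that the averages converge to a linearization.

## 1. Introduction

"Analytic" means real analytic. Manifolds are Hausdorff and second countable. Submanifolds are embedded and analytic, but need not be closed. In a groupoid $G\rightrightarrows M$, the product $gh$ is defined when $s(g)=t(h)$, and we identify objects with unit arrows. The groupoid is *s-proper* if $s$ is a proper map. A subset $S\subset M$ is *invariant* if it is a union of orbits, and we then write $G_S=s^{-1}(S)$.

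Let $S$ be an invariant submanifold, with normal bundle $N$. The groupoid $G_S$ acts linearly on $N$ by the following rule: if $\gamma$ is a curve in $G$ with $\gamma(0)=g\in G_S$, and $(s\gamma)'(0)$ represents $v$, then $(t\gamma)'(0)$ represents $g\cdot v$. The *linear model* is the action groupoid
$$L=\{(g,v):g\in G_S,\ v\in N_{s(g)}\}\rightrightarrows N,\qquad (g,h\cdot v)(h,v)=(gh,v).$$
The map $ds$ identifies the normal bundle of $G_S$ in $G$ with $L$.

**Theorem** (Fernandes–Jiang [FJ, Theorems 1 and 3.3]). *Let $G\rightrightarrows M$ be an s-proper analytic groupoid and $S\subset M$ an invariant submanifold. There are invariant open neighbourhoods $V\subset N$ and $U\subset M$ of $S$, and an analytic groupoid isomorphism $\varphi:L_V\to G_U$ that is the identity on $G_S$ and induces the identity on its normal bundle.*

We do not need the standing assumption of [FJ] that source fibres are connected. Fernandes and Jiang go on to apply the theorem to holomorphic extensions. That application uses only its statement, and we do not revisit it.

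### Previous proofs

The smooth theorem is due, for orbits, to Weinstein [W] and Zung [Z]. Zung treats a fixed point by iterated averaging of a map into the isotropy group. Later proofs use differential equations: flows of multiplicative vector fields [CS, CMS], or geodesics of a 2-metric [dHF].

The shortest smooth proof I know is Meinrenken's [Me]. It combines the Crainic–Struchiner averaging of vector fields in the tangent groupoid with the normal form theorem for Euler-like vector fields [BLM] and its functoriality. The normal form theorem is proved by a Moser argument.

In the analytic category, Martínez Torres [MT] proved that Zung's iteration has an analytic limit. He complexifies the groupoid and uses Kempf–Ness theory to construct "cores" carrying holomorphic Haar densities. Fernandes and Jiang prove the theorem above by constructing an analytic 2-metric and applying the linearization theorem of [dHF].

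### What is new

Iterated averaging goes back to Grove–Karcher–Ruh [GKR] and was brought to groupoids by Zung. Trentinaglia [T] uses a linear version for representations. We add two observations that remove the technical difficulties of this method.

1. Division in any analytic groupoid $G\subset\mathbb R^d$ extends to nearby points of $\mathbb R^d$ so that the cancellation law still holds *exactly*. We can therefore take ordinary averages in $\mathbb R^d$, and the only estimate needed is Taylor's formula. Since the target may be any groupoid, all invariant submanifolds are handled at once.
2. Written in terms of the kernel $c(a,b)=f(ab^{-1})$ on one source fibre, the iteration no longer multiplies the arguments. It therefore runs on a fixed complex neighbourhood of that fibre, and the same estimate gives analyticity.

Section 2 collects routine facts about tubular neighbourhoods, Haar measures and invariant neighbourhoods. Such facts are needed in [FJ], and would be needed in an analytic version of [Me]. The remaining machinery of those proofs is replaced by identity (2) and estimate (5) below.

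Beyond calculus and elementary facts about holomorphic functions, we quote one result, which [FJ] also uses:

**Morrey–Grauert theorem** [Mo, G]. *Every analytic manifold embeds analytically in a Euclidean space.*

## 2. Routine facts

**(a) Inverse function theorem along a submanifold.** *Suppose an analytic map $\psi:E\to Y$ embeds a submanifold $Z$, and $d\psi$ is invertible at each point of $Z$. Then $\psi$ is an analytic diffeomorphism between open neighbourhoods of $Z$ and $\psi(Z)$.*

To see this, give $Y$ a Riemannian distance. For each $a\in Z$, choose a local inverse on a ball $B(\psi a,3r_a)$ that agrees with $(\psi|_Z)^{-1}$ wherever both are defined. If $B(\psi a,r_a)$ meets $B(\psi b,r_b)$ and $r_b\le r_a$, both inverses are defined on the latter ball. They agree at its centre, hence throughout it. So the inverses on the small balls glue.

**(b) Projection to fibres.** *Let $q:E\to Y$ be an analytic submersion, with $E\subset\mathbb R^m$. There is an analytic $E$-valued map $\rho_q$, defined near the graph of $q$ in $\mathbb R^m\times Y$, such that*
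$$q(\rho_q(\alpha,x))=x,\qquad \rho_q(a,q(a))=a\quad(a\in E).$$
*If $q$ is proper and $P=q^{-1}(y)$, then $(x,a)\mapsto\rho_q(a,x)$ is an analytic diffeomorphism $B\times P\to q^{-1}(B)$ for every small open neighbourhood $B$ of $y$.*

For the first claim, apply (a) to $(a,n)\mapsto(a+n,q(a))$ along the zero section of the bundle $(\ker dq)^\perp\subset E\times\mathbb R^m$. Let $\rho_q$ be the first component of the inverse. For the second, apply (a) along $\{y\}\times P$, and use that $P$ is compact and $q$ is closed.

**(c) Haar measures.** Let $K\subset\mathbb R^m$ be an s-proper analytic groupoid. Take the Euclidean inner product on $\ker ds$ at the units, and extend it by right translation. The resulting volumes on the compact fibres $s^{-1}(x)$ form an analytic density along the fibres. Normalize them to probability measures $\mu_x$. Right translations preserve these measures.

**(d) Invariant neighbourhoods.** *If $K$ is s-proper and $S$ is invariant, every open set $W\supset K_S$ contains $K_V$ for some invariant open $V\supset S$.*

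Indeed, $s$ and $t$ are closed maps, so we can take $V$ to be the complement of $t\big(s^{-1}(s(K\setminus W))\big)$.

## 3. Correcting a map to a morphism

Let $G\rightrightarrows M$ be any analytic groupoid, embedded in $\mathbb R^d$. By (b), we have a projection $\rho=\rho_s$ to its source fibres. Taking $Y$ to be a point in (b), we also have an analytic retraction $\pi$ of a neighbourhood of $M$ in $\mathbb R^d$ onto $M$. Define
$$F(\alpha,\beta,\zeta)=\rho(\alpha,\pi\zeta)\,\rho(\beta,\pi\zeta)^{-1}\in G .$$
In words, move $\alpha$ and $\beta$ into the source fibre over $\pi\zeta$, and divide. The map $F$ is analytic on an open set $D\subset(\mathbb R^d)^3$, and
$$F(g,h,x)=gh^{-1}\qquad\text{for } g,h\in G \text{ with } s(g)=s(h)=x. \tag{1}$$
By (1) and the cancellation law $(aw^{-1})(bw^{-1})^{-1}=ab^{-1}$,
$$F\big(F(\alpha,\omega,\zeta),\,F(\beta,\omega,\zeta),\,F(\omega,\omega,\zeta)\big)=F(\alpha,\beta,\zeta) \tag{2}$$
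whenever the three inner terms are defined.

Now let $K\rightrightarrows X$ be an s-proper analytic groupoid, embedded in $\mathbb R^m$. The *average* of a continuous map $f:K\to\mathbb R^d$ is
$$(Tf)(g)=\int F\big(f(gz^{-1}),f(z^{-1}),f(zz^{-1})\big)\,d\mu_{s(g)}(z)\ \in\mathbb R^d,$$
provided the arguments of $F$ lie in $D$. By right invariance, for all $a,b\in s^{-1}(x)$,
$$(Tf)(ab^{-1})=\int F\big(f(az^{-1}),f(bz^{-1}),f(zz^{-1})\big)\,d\mu_x(z). \tag{3}$$
The operator $T$ acts separately over each orbit, so it can be restricted to any invariant set.

**Proposition.** *Let $S\subset X$ be an invariant subset. Let $f:K\to\mathbb R^d$ be an analytic map whose restriction to $K_S$ is a groupoid morphism into $G$. Then $S$ has an invariant open neighbourhood $V$ such that the iterates $f_n=T^nf$ are defined and analytic on $K_V$. They converge, locally uniformly with all derivatives, to an analytic morphism $\varphi:K_V\to G$. On $K_S$ we have $f_n=\varphi=f$.*

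**Proof.** By (1), $Tf=f$ on $K_S$, which gives the last assertion. For the rest, it suffices to find a suitable invariant open neighbourhood of each $y\in S$, and take their union.

*Step 1: kernels.* Put $P=s^{-1}(y)$ and $dz=d\mu_y(z)$, and choose analytic coordinates on $X$ near $y$. Let $a_x\in s^{-1}(x)$ denote the projection of $a$ given by (b). It is defined for $x$ near $y$ and $a$ near $P$ in $\mathbb R^m$. Set
$$c_0(x;a,b)=f(a_xb_x^{-1}).$$
Under $z\mapsto z_x$, the measure $\mu_x$ corresponds to a measure $\lambda(x,z)\,dz$ on $P$. By (c), $\lambda=\lambda_0/\int_P\lambda_0\,dz$ with $\lambda_0$ positive and analytic.

Since $P$ is compact, $c_0$ extends holomorphically to a product
$$\Omega=B'\times Q\times Q,$$
where $B'$ and $Q$ are complex neighbourhoods of $y$ and $P$. Likewise $\lambda_0$, and hence $\lambda$, extends to a continuous function on $B'\times P$ that is holomorphic in $x$. As $\lambda(y,\cdot)=1$, for small $B'$ we have
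$$\int_P\lambda(x,z)\,dz=1,\qquad|\lambda|\le2 .$$

Extend $F$ holomorphically to a complex open set whose set of real points is $D$. For $z\in P$ and holomorphic $c:\Omega\to\mathbb C^d$ near $c_0$, define
$$(R_zc)(x;a,b)=F\big(c(x;a,z),c(x;b,z),c(x;z,z)\big),\qquad Ac=\int_P (R_zc)\,\lambda(x,z)\,dz .$$
Both are holomorphic on the *same* set $\Omega$. By (3), $A$ is the operator $T$ written in terms of kernels.

*Step 2: constants.* Let $\|\cdot\|$ be the supremum norm on $\Omega$. There are $\delta,C>0$ such that, for all sufficiently small $\Omega$ and all $w,z\in P$,
$$R_wR_zc=R_zc,\qquad \|R_w(c+u)-R_wc-R_w'(c)u\|\le C\|u\|^2 \tag{4}$$
whenever $c$ and $c+u$ are within $\delta$ of $c_0$. Here $R_w'(c)u$ is the differential of $F$, at the three values of $c$, applied to the corresponding three values of $u$.

To check this, consider the compact set
$$\Sigma=\big\{\big(f(az^{-1}),f(bz^{-1}),f(wz^{-1}),f(zz^{-1})\big):a,b,w,z\in P\big\}.$$
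Give $(\mathbb C^d)^4$ the maximum of the four norms. Choose $\delta$ so that both sides of (2) are defined on the complex balls of radius $3\delta$ centred on $\Sigma$. The two sides agree at real points, hence on these balls. For small $\Omega$, all quadruples
$$\big(c_0(x;a,z),\,c_0(x;b,z),\,c_0(x;w,z),\,c_0(x;z,z)\big)$$
lie within $\delta$ of $\Sigma$. The identity in (4) is then (2). The inequality is Taylor's formula, since the second derivatives of $F(\alpha,\beta,\zeta)$ are uniformly bounded on the balls of radius $2\delta$.

*Step 3: the estimate.* Define the *defect* of $c$ by
$$\varepsilon(c)=\sup_{z\in P}\|R_zc-c\|.$$
We claim that if $\varepsilon=\varepsilon(c)$ satisfies $\|c-c_0\|+2\varepsilon\le\delta$, then
$$\|Ac-c\|\le2\varepsilon,\qquad\varepsilon(Ac)\le6C\varepsilon^2. \tag{5}$$
Put $u_z=R_zc-c$ and $u=Ac-c=\int_P u_z\lambda\,dz$. Then $\|u_z\|\le\varepsilon$ and $\|u\|\le2\varepsilon$. For each $w\in P$, (4) gives
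$$\begin{aligned}
R_zc=R_w(c+u_z)&=R_wc+R_w'(c)u_z+e_z, &\qquad \|e_z\|&\le C\varepsilon^2,\\
R_w(Ac)=R_w(c+u)&=R_wc+R_w'(c)u+e, &\qquad \|e\|&\le4C\varepsilon^2.
\end{aligned}$$
Integrate the first line against $\lambda\,dz$ and subtract it from the second. The linear terms cancel, because $R_w'(c)$ is complex linear and acts separately for each $x$. We get
$$R_w(Ac)-Ac=e-\int_Pe_z\lambda\,dz,$$
which proves (5).

By (1), $R_zc_0=c_0$ on $\{y\}\times P\times P$. So we can shrink $\Omega$ until
$$\varepsilon_0:=\varepsilon(c_0)\le\min\{\delta/4,\ 1/(12C)\}.$$
By (5) and induction, all $c_n=A^nc_0$ are defined, and
$$\varepsilon(c_n)\le2^{-n}\varepsilon_0,\qquad\|c_n-c_0\|\le4\varepsilon_0(1-2^{-n}),\qquad \|c_{n+1}-c_n\|\le 2^{1-n}\varepsilon_0 .$$
Thus $c_n$ converges uniformly to a holomorphic map $c$ with $R_zc=c$ for all $z\in P$. By Weierstrass's theorem, all derivatives converge locally uniformly.

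*Step 4: back to the groupoid.* Let $B\subset B'$ be a small real open neighbourhood of $y$, and let $V=t(s^{-1}(B))$. This set is open and invariant. Division is a submersion, so by (b) the map
$$B\times P\times P\to K_V,\qquad(x,a,b)\mapsto a_xb_x^{-1},$$
is a surjective analytic submersion. By (3) and induction, each $f_n$ is defined on $K_V$ and satisfies $f_n(a_xb_x^{-1})=c_n(x;a,b)$. Using local analytic sections of the submersion, we see that the $f_n$ are analytic and converge, with all derivatives, to an analytic map $\varphi$.

Fix a source fibre of $K_V$ and an arrow $z$ in it. The equation $R_zc=c$ says that, for all $a,b$ in this fibre,
$$\varphi(ab^{-1})=\hat a\,\hat b^{-1},\qquad\text{where }\ \hat a=\rho\big(\varphi(az^{-1}),\pi\varphi(zz^{-1})\big)\in G.$$
Hence $\varphi$ takes values in $G$, and $\varphi(ab^{-1})\varphi(bw^{-1})=\varphi(aw^{-1})$ for all $a,b,w$ with a common source. Taking $(a,b,w)=(gh,h,s(h))$ gives $\varphi(g)\varphi(h)=\varphi(gh)$. ∎

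## 4. Proof of the theorem

Embed $G$ in $\mathbb R^d$. Identify $N_y$ with the orthogonal complement of $T_yS$ in $T_yM\subset\mathbb R^d$. Then $L\subset\mathbb R^{2d}$ is an s-proper analytic groupoid, since its source map is a pullback of that of $G$. Its source fibre over the unit $(y,v)$ is $s^{-1}(y)\times\{v\}$. The Haar measure (c) on this fibre is $\mu_y$, independently of $v$.

Apply the Proposition to $K=L$, the zero section $S\subset N$, and the map
$$f(g,v)=g+v,$$
which restricts on $L_S=G_S$ to the inclusion into $G$. We obtain an analytic morphism $\varphi=\lim f_n:L_V\to G$ that is the identity on $G_S$.

*The normal derivative.* We claim that for all $n$, all $y\in S$ and all $v\in N_y$,
$$\frac{d}{d\tau}\Big|_{\tau=0}f_n(y,\tau v)\in v+T_yS. \tag{6}$$
This is clear for $n=0$. Assume it for $n$. At a unit, the definition of $T$ reads
$$f_{n+1}(y,\tau v)=\int t(\gamma_z(\tau))\,d\mu_y(z),\qquad
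\gamma_z(\tau)=\rho\big(f_n(z^{-1},\tau\,z\cdot v),\ \pi f_n(t(z),\tau\,z\cdot v)\big).$$
The curve $\gamma_z$ lies in $G$ and starts at $z^{-1}$. Its source is $\pi f_n(t(z),\tau\,z\cdot v)$. By (6), and since $d\pi$ is the identity on $TM$, the initial velocity of the source represents $z\cdot v$. By the definition of the action on $N$, the initial velocity of the target represents $z^{-1}\cdot(z\cdot v)=v$. Integrating over $z$ proves (6) for $n+1$.

Passing to the limit, (6) holds for $\varphi$. Now $s\varphi(g,\tau v)=\varphi(s(g),\tau v)$, and $ds$ identifies $T_gG/T_gG_S$ with $N_{s(g)}$. So $\varphi$ induces the identity on the normal bundle of $G_S$. In particular, $d\varphi$ is invertible along $G_S$.

*Shrinking.* By (a), and (d) applied to $L$, we may shrink the invariant neighbourhood $V$ so that $\varphi$ is an analytic diffeomorphism of $L_V$ onto an open neighbourhood of $G_S$. By (d) applied to $G$, this image contains $G_U$ for some invariant open $U\supset S$. Since $\varphi$ is a morphism, the set $V'=V\cap\varphi^{-1}(U)$ is open and invariant, and $\varphi^{-1}(G_U)=L_{V'}$. Thus $\varphi:L_{V'}\to G_U$ is the required isomorphism. ∎
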